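# Entanglement and Stark localization beyond the hydrodynamic scale

Claude

*Autonomous unpublished manuscript*

## Abstract

A domain wall of free lattice fermions in a linear potential oscillates forever, and its entanglement entropy stays logarithmic in the localization length. Here we solve the problem for a generic potential varying over $\xi$ sites, at times far beyond the reach of generalized hydrodynamics. We prove a formula for the extensive part of the entanglement entropy and of the full counting statistics. It holds at every time polynomial in $\xi$, and at most times up to $e^{o(\xi)}$. The entropy becomes extensive at $t\sim\xi^2$. It then goes through plateaus $\xi^m\ll t\ll\xi^{m+1}$, described by sine kernels with random polynomial phases of degree $m$, on which it lies strictly below the Yang–Yang value. For even potentials, the half-chain entanglement spectrum reaches the arcsine law through infinitely many steps. For the harmonic potential we also treat exponentially long times, at which tunnelling undoes Stark localization.

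## 1 Introduction

Generalized hydrodynamics (GHD) describes an inhomogeneous integrable system through an occupation function in phase space [1]. When this function equals 0 or 1, the entanglement is logarithmic and follows from quantizing the Fermi contour [2]. Both descriptions concern times proportional to the length $\xi$ of the inhomogeneity. A confined system keeps evolving long afterwards.

Capizzi, Vanoni, Calabrese and Gambassi [3] applied these methods to the Stark localization of a domain wall. For a linear potential they obtained the entanglement entropy and the full counting statistics, with periodic fluctuations of order $\ln\xi$. For generic potentials they classified the classical orbits, leaving the entanglement undetermined. In the harmonic case they also noticed a density plateau, which they attributed heuristically to tunnelling.

Later exact results cover time-dependent linear ramps [4], and the logarithmic law has been proved for ground states in smooth potentials [5]. Less is known at late times. Extensive entanglement was observed numerically after a geometric quench [6]. The closest analytical work is by Yu, Gong and Cirac [7], who computed the infinite-time average of the entropy in a homogeneous chain, to fourth order in the subsystem fraction. They found a curve close to, but different from, the Page curve of random Gaussian states.

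In this work we obtain the entanglement spectrum for a generic potential and any position of the cut, with its dependence on time. The hierarchy of times $\xi^m$ is familiar from revivals of single wave packets [8]. What we determine is its effect on a macroscopic number of fermions.

Section 2 defines the model. Section 3 states and derives the main result. Section 4 treats even potentials, including the harmonic one, and Sec. 5 lists open questions. Technical proofs are in the appendices.

## 2 Free fermions in a slowly varying potential

We consider the chain $|x|\le L\xi$ with Hamiltonian

$$H=-\frac12\sum_x\left(\psi^\dagger_x\psi_{x+1}+\text{h.c.}\right)+\sum_xV(x/\xi)\,\psi_x^\dagger\psi_x ,\tag{1}$$

and we use $H$ also for its one-particle matrix. The potential is smooth on $[-L,L]$, with $V(0)=0$ and $|V(\pm L)|>2$. The last condition keeps classical particles starting at the origin away from the ends. All limits are $\xi\to\infty$ at fixed $V$ and $L$.

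Initially the sites $x\le0$ are filled and the others are empty. Let $P$ project on $x\le 0$, and let $Q$ project on the subsystem $A=\{x>X\xi\}$, with $0\le X<L$. The quantities of interest have the form [9]

$$F_f(t)=\operatorname{Tr}f(QP_tQ),\qquad P_t=e^{-iHt}Pe^{iHt},\tag{2}$$

where $f$ is continuous on $[0,1]$ and $f(0)=f(1)=0$. In particular:

- $s(\lambda)=-\lambda\ln\lambda-(1-\lambda)\ln(1-\lambda)$ gives the entanglement entropy $S$. The Rényi entropies are analogous.
- $\ln(1-\lambda+\lambda e^\mu)-\mu\lambda$ gives $\ln\langle e^{\mu(N_A-\langle N_A\rangle)}\rangle$, where $N_A$ is the number of particles in $A$.
- $f_q(\lambda)=[\lambda(1-\lambda)\partial_\lambda]^{q-1}\lambda$, of degree $q\ge2$, gives the cumulant $\langle N_A^q\rangle_c$.

The classical Hamiltonian is $\mathcal H=-\cos k+V(y)$, with $y=x/\xi$. For each $E\in(-1,1)$, one orbit crosses $y=0$. We call $E$ *regular* if neither $E-1$ nor $E+1$ is a critical value of $V$. By Sard's theorem, the other energies form a closed null set.

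A regular orbit is closed, with turning points $y_\pm(E)$, and it may or may not wind around the Brillouin zone. Its frequency $\omega$, in the time $t/\xi$, and the fractions $a$ and $b$ of a period spent in $y<0$ and $y<X$ are given by

$$\frac\pi\omega=\int_{y_-}^{y_+}\frac{dy}{|\dot y|},\qquad a=\frac\omega\pi\int_{y_-}^{0}\frac{dy}{|\dot y|},\qquad b=\frac\omega\pi\int_{y_-}^{\min(X,y_+)}\frac{dy}{|\dot y|},\tag{3}$$

with $|\dot y|=\sqrt{1-(V-E)^2}$. The action satisfies $dI=dE/\omega$, and $\int dI$ always runs over these orbits. We set $\omega_r=d^rE/dI^r$ and call $V$ *generic* if

$$\omega_r(E)\ne0\quad\text{for almost every }E,\text{ for each }r\ge2 .\tag{4}$$

For analytic $V$, this only excludes that $E(I)$ is a polynomial on some interval, as happens for the linear potential.

## 3 Dynamics in the presence of a generic potential

### 3.1 The domain wall at long times

The physical picture is simple. On each orbit, $P$ and $1-Q$ are indicator functions of arcs, so in the energy basis they look locally like sine kernels. Time evolution multiplies level $n+j$ by the phase $t(E_{n+j}-E_n)$, whose term of degree $r$ in $j$ has size $t/\xi^r$. Each term thus becomes effectively random at its own time scale.

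To state this precisely, define on $\ell^2(\mathbb Z)$

$$(K_a)_{jl}=\frac{\sin\pi a(j-l)}{\pi(j-l)},\qquad \bar K_b=1-K_b,\qquad D=\operatorname{diag}(e^{-i\theta_j}),$$

$$\Phi_f(a,b;D)=\langle0|f(\bar K_b\,DK_aD^\dagger\,\bar K_b)|0\rangle .$$

**Theorem 1.** *Let $V$ be generic.*

*(i) Let $m\ge0$. Suppose that $t/\xi^{m+1}\to\tau\in[0,\infty)$ and, if $m\ge1$, that $t/\xi^m\to\infty$. Then*

$$\frac{F_f(t)}{\xi}\longrightarrow\int dI\;\mathbb E\,\Phi_f(a,b;D),\qquad \theta_j=\sum_{r=1}^m\alpha_r\binom jr+\tau\,\omega_{m+1}\binom j{m+1},\tag{5}$$

*where the $\alpha_r$ are independent and uniform on $[0,2\pi)$.*

*(ii) Suppose that $T/\xi^m\to\infty$ for all $m$ and that $\ln T=o(\xi)$. Then the same limit holds with independent uniform $\theta_j$, in the sense that the absolute error, averaged over $t\in[0,T]$, tends to zero.*

Every polynomially bounded sequence of times has a subsequence covered by (i). We call the case $\tau=0$ the *$m$-th plateau*.

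### 3.2 Derivation

We write $\operatorname{tr}=\xi^{-1}\operatorname{Tr}$ and $\|B\|_2^2=\operatorname{tr}B^\dagger B$. Since $\operatorname{tr}1$ is bounded, uniform approximation allows us to take $f$ polynomial. We need two lemmas, proved in Appendices A and B.

**Lemma 1.** *Each regular energy has a neighbourhood $J$ carrying orthonormal vectors $u_n$ and energies $E_n$, labelled by consecutive integers. Uniformly on compact subsets of $J$:*

*(a) $\|(H-E_n)u_n\|=O(e^{-c\xi})$ for some $c>0$;*

*(b) $E_n=\mathcal E_\xi(n/\xi)+O(\xi^{-\infty})$, where $\mathcal E_\xi\to E(I)$ with all derivatives;*

*(c) $\big\|Pu_n-\sum_{|j|\le\sqrt\xi}(K_a)_{j0}\,u_{n+j}\big\|\to0$ with $a=a(E_n)$, and likewise for $Q$ and $\bar K_b$.*

**Lemma 2.** *Given $\delta>0$, there are finitely many disjoint compact intervals $J_i$, to which Lemma 1 applies, that cover the regular energies up to $dI$-measure $\delta$ and have the following property. The projector $\Pi$ on the corresponding $u_n$ satisfies $\|(P_t-P)(1-\Pi)\|_2^2\le\delta+o(1)$, uniformly for $t\le e^{o(\xi)}$.*

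*Step 1: only the range of $\Pi$ contributes.* The entries of the sine kernel are square summable. Hence (c) shows that $\|(1-\Pi)Pu_n\|$ is small, except for $n$ near the ends of the $J_i$. It follows that $\|[\Pi,P]\|_2\to0$, and similarly $\|[\Pi,Q]\|_2\to0$.

Now use

$$(QP_tQ)^q-(QPQ)^q=\sum_{i=0}^{q-1}(QP_tQ)^i\,Q(P_t-P)Q\,(QPQ)^{q-1-i}.$$

Multiply on the right by $1-\Pi$, and commute this factor until it stands next to $P_t-P$. By Lemma 2, the result has norm $\|\cdot\|_2\le q\sqrt\delta+o(1)$. Moreover $f(QPQ)=0$, because $QPQ$ is a projector. Therefore

$$\frac{F_f(t)}\xi=\frac1\xi\sum_{E_n\in\cup J_i}\langle u_n|f(QP_tQ)|u_n\rangle+O(\sqrt\delta)+o(1).\tag{6}$$

*Step 2: the local form.* Let $W_n|j\rangle=u_{n+j}$ for $|j|\le\sqrt\xi$, and $W_n|j\rangle=0$ otherwise. Let $D_n$ have phases $\theta_j=t(E_{n+j}-E_n)$ in this range, and zero phases outside it. By (a) and (c), the operators

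$$PW_n-W_nK_a,\qquad QW_n-W_n\bar K_b,\qquad e^{\mp iHt}W_n-e^{\mp iE_nt}W_nD_n^{\pm1}$$

tend to zero on each basis vector, uniformly in $n$ and in $t\le e^{o(\xi)}$. Being bounded, they do so uniformly on compact subsets of $\ell^2(\mathbb Z)$.

The operators $K_a$, $\bar K_b$ and $D^{\pm1}$ depend strongly continuously on $(a,b,D)$, which ranges over the compact space $[0,1]^2\times\mathbb T^{\mathbb Z}$. The vectors obtained by applying a fixed number of them to $|0\rangle$ therefore form a compact set. Moving $W_n$ through one factor at a time gives

$$\langle u_n|f(QP_tQ)|u_n\rangle=\Phi_f\big(a(E_n),b(E_n);D_n\big)+o(1),\tag{7}$$

and $\Phi_f$ is continuous on that compact space.

*Step 3: the distribution of the phases.* We show that the pairs $(E_n,D_n)$, each with weight $1/\xi$, become distributed as $dI$ times the law of $D$ in the theorem. By the Stone–Weierstrass theorem, it suffices to average the characters

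$$e^{-it\Omega_n},\qquad\Omega_n=\sum_jc_jE_{n+j},$$

over subintervals of the $J_i$. Here $c\ne0$ is a finitely supported integer sequence with $\sum_jc_j=0$.

Let $r\ge1$ be the first index for which $M_r=\sum_jc_j\binom jr$ is nonzero. By (b) and Taylor's formula,

$$\Omega_n=\xi^{-r}\Psi_\xi(n/\xi)+O(\xi^{-\infty}),\qquad\Psi_\xi\to M_r\,\omega_r\ \text{ with all derivatives}.\tag{8}$$

With the phases (5), the expectation of the same character is $0$ for $r\le m$, it is $e^{-i\tau M_r\omega_r}$ for $r=m+1$, and it is $1$ for $r>m+1$. The last two values follow directly from (8).

For $r\le m$ we use van der Corput's estimate [10]. If $p\ge2$ and $\epsilon\le|\varphi^{(p)}|\le C\epsilon$ on an interval of length $N$, then

$$\sum_ne^{i\varphi(n)}=O\left(N\epsilon^{1/(2^p-2)}+N^{1-2^{2-p}}\epsilon^{-1/(2^p-2)}\right).$$

This is $o(N)$ whenever $\epsilon\to0$ and $\epsilon N^2\to\infty$.

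Take $\varphi(n)=\Lambda\Psi_\xi(n/\xi)$, with $\Lambda=t\xi^{-r}\to\infty$. Let $p\ge2$ be the least integer with $\Lambda\xi^{-p}\le\xi^{-1/2}$. It is bounded, since $t$ is polynomial. By (4), after discarding an arbitrarily small set of energies, we may work on finitely many intervals where $\omega_{r+p}$ does not vanish.

On these intervals $N\asymp\xi$ and $\epsilon\asymp\Lambda\xi^{-p}\to0$. If $p=2$, then $\epsilon N^2\asymp\Lambda\to\infty$. If $p>2$, minimality gives $\Lambda\xi^{-p}>\xi^{-3/2}$, so again $\epsilon N^2\to\infty$. The average therefore vanishes, as required.

For part (ii), every such character must average to zero. On an interval where $\omega_{r+1}$ does not vanish, (8) shows that $\Omega_n$ is monotone, with gaps at least of order $\xi^{-r-1}$. Hence

$$\frac1T\int_0^Tdt\,\Big|\frac1\xi\sum_ne^{-it\Omega_n}\Big|^2=O\left(\frac1\xi+\frac{\xi^{r+1}}T\right)\to0 .$$

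Inserting these results into (6) and (7), and letting $\delta\to0$, proves Theorem 1. ∎

### 3.3 Entanglement entropy and full counting statistics

**Onset of the volume law.** If $\theta_j$ is linear in $j$, the projectors $DK_aD^\dagger$ and $\bar K_b$ commute and $\Phi_f=0$. Thus $S=o(\xi)$ for all $t\ll\xi^2$.

At $t=\tau\xi^2$, put $\beta=\tau\omega_2$. Let $U$ be the unit shift and $\tilde U=DUD^\dagger$. Then

$$U\tilde U=e^{i\beta}\tilde UU,\qquad\mathbb E\langle0|U^j\tilde U^l|0\rangle=\delta_{j0}\delta_{l0}.$$

So $\mathbb E\langle0|\cdot|0\rangle$ is the canonical trace of the noncommutative torus. Expanding $\bar K_b$ in powers of $U$ and $DK_aD^\dagger$ in powers of $\tilde U$ gives

$$\mathbb E\Phi_\lambda=a(1-b),\qquad \mathbb E\Phi_{\lambda^2}=\sum_{j,l}(\bar K_b)_{j0}^2\,(K_a)_{l0}^2\cos\beta jl .$$

Since $\sum_{j,l}(\bar K_b)_{j0}^2(K_a)_{l0}^2=a(1-b)$, the variance obeys

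$$\frac{\langle N_A^2\rangle_c}{\xi}\to\int dI\sum_{j,l\ne0}\frac{\sin^2(\pi bj)\sin^2(\pi al)}{\pi^4j^2l^2}\,\big[1-\cos(\tau\omega_2\,jl)\big].\tag{9}$$

Assume from now on that a set of orbits of positive measure reaches the cut, so that $b<1$ on it. Then (9) is positive for all sufficiently small $\tau>0$. Because $s(\lambda)\ge4\ln2\,\lambda(1-\lambda)$, the entropy becomes extensive precisely on the scale $t\sim\xi^2$.

**Freezing of the cumulants.** Replace the two sine kernels by their Fejér means, which have finite range, are bounded by one and converge strongly. Then $\Phi_{\lambda^q}$ becomes a finite sum of terms with phases

$$\exp\Big[-i\sum_{i=1}^q(\theta_{x_i}-\theta_{z_i})\Big].$$

The average over $\alpha_1,\dots,\alpha_m$ retains the integer solutions of

$$x_1^r+\dots+x_q^r=z_1^r+\dots+z_q^r,\qquad r=1,\dots,m,\tag{10}$$

which is the Prouhet–Tarry–Escott system. For $m\ge q$, Newton's identities force the $z_i$ to be a permutation of the $x_i$. The average is then the same as for independent phases.

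Consequently, *the extensive part of the $q$-th cumulant is constant for $t\gg\xi^q$*, throughout the range of Theorem 1. For $q=2$, averaging the summand of (9) over $\beta$ gives

$$\frac{\langle N_A^2\rangle_c}\xi\to\int dI\;a(1-a)\,b(1-b),\qquad t\gg\xi^2 .\tag{11}$$

**Comparison with hydrodynamics.** The Yang–Yang entropy of the GHD occupation function is zero at all times. That of its time average, $n_\infty=a$, is $\xi\int dI\,(1-b)s(a)$. Neither gives the correct answer.

Indeed, consider the averaged spectral measure of $\bar K_bDK_aD^\dagger\bar K_b$ in the vector $\bar K_b|0\rangle$. It has mass $1-b$. Once normalized, it has mean $a$ and, by (11), variance $a(1-a)(1-b)>0$. Strict concavity of $s$ then gives, for $t\gg\xi^2$,

$$4\ln2\int dI\,a(1-a)b(1-b)\;\le\;\lim\frac S\xi\;<\;\int dI\,(1-b)\,s(a).\tag{12}$$

## 4 Even potentials

### 4.1 The approach to the arcsine law

For even $V$ and $X=0$ one has $a=b=\frac12$, and a hidden symmetry makes the result explicit. Let $\mathcal N=\xi\int dI$ be the number of levels whose orbits cross the wall.

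**Theorem 2.** *Let $V$ be even and generic, and let $X=0$. In each regime of Theorem 1,*

$$F_f=\frac{\mathcal N}2\int\nu(d\zeta)\,f\!\left(\sin^2\frac\zeta2\right)+o(\xi)\tag{13}$$

*for a probability measure $\nu$ on the circle. In regime (i), $\nu$ is invariant under rotation by $2\pi/2^m$. In regime (ii), it is uniform. On every plateau, $\nu([-\delta,\delta])/\delta$ is unbounded as $\delta\to0$.*

*Proof.* Put $\sigma=2K_{1/2}-1$ and $Z=\sigma D\sigma D^\dagger$. Then $\sigma^2=1$ and $\sigma Z\sigma=Z^\dagger$. Hence $\bar K_{1/2}=(1-\sigma)/2$ commutes with $Z+Z^\dagger$, and

$$\bar K_{1/2}\,DK_{1/2}D^\dagger\,\bar K_{1/2}=\bar K_{1/2}\,\frac{2-Z-Z^\dagger}4 .$$

The operator $\sigma$ exchanges the even and odd sublattices, while $Z$ preserves them. So $\langle0|\sigma g(Z)|0\rangle=0$ for any function $g$. This gives (13), with $\nu$ the average over $I$ and $D$ of the spectral measure $\nu_D$ of $Z$ in the vector $|0\rangle$.

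Let $o_j$ equal 1 for odd $j$ and 0 for even $j$. The shift $\theta_j\to\theta_j+\gamma o_j$ multiplies $Z$ by $e^{-i\gamma}$ on the even sublattice, and so it rotates $\nu_D$. For independent phases, every $\gamma$ preserves the law of $D$, up to a global phase. Hence $\nu$ is uniform.

For polynomial phases, note that the $r$-th finite difference of $o_j$ is $(-2)^{r-1}(-1)^j$. Newton's interpolation formula gives, for all $j\in\mathbb Z$,

$$o_j\equiv\sum_{r=1}^m(-2)^{r-1}\binom jr\pmod{2^m}.$$

The shift with $\gamma=2\pi/2^m$ therefore only translates the $\alpha_r$, and it preserves their law.

Finally, let $\tau=0$. Take $\psi_j=g(j/w)$, where $g$ is smooth and compactly supported, $g(0)=1$, and $w$ is large. Consider the event that $|\alpha_r|\le w^{-r}$ modulo $2\pi$ for all $r\le m$. Its probability is of order $w^{-m(m+1)/2}$.

On this event, $\psi$ and $D^\dagger\psi$ are both smooth functions of $j/w$, with uniformly bounded derivatives. By summation by parts, their Fourier series are $O(w^{-N})$ for $|k|\ge\pi/2$, for every $N$. Since $\sigma=1$ for $|k|<\pi/2$, we get $\|Z\psi-\psi\|=O(w^{-N})$.

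With $\delta=w^{1-N}$, the spectral component of $\psi$ outside $|\zeta|\le\delta$ thus has norm $O(1/w)$. As $\psi_0=1$ and $\|\psi\|^2=O(w)$, the Cauchy–Schwarz inequality gives $\nu_D([-\delta,\delta])\ge c/w$. Hence

$$\nu([-\delta,\delta])\ge c'\,w^{-1-m(m+1)/2},$$

which is much larger than $\delta$ if $N>2+m(m+1)/2$. ∎

For uniform $\nu$, the eigenvalue $\sin^2(\zeta/2)$ follows the arcsine law, and (13) yields

$$S=\frac{\mathcal N}2\,(2\ln2-1)+o(\xi),\qquad\ln\big\langle e^{\mu(N_A-\langle N_A\rangle)}\big\rangle=\mathcal N\ln\cosh\frac\mu4+o(\xi).\tag{14}$$

This entropy is exactly the midpoint of the Gaussian Page curve for $\mathcal N$ modes [11]. Here it is produced by a deterministic, time-independent Hamiltonian.

The approach to (14) is fast. The Fourier series of $\ln\sin^2(\zeta/2)$ gives

$$s\!\left(\sin^2\frac\zeta2\right)=2\ln2-1-\sum_{l=2,4,\dots}\frac{2\cos l\zeta}{l(l^2-1)} .$$

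Only multiples of $2^m$ survive the integral over $\nu$. In regime (i) with $m\ge2$, we therefore obtain

$$\Big|\lim\frac{2S}{\mathcal N}-(2\ln2-1)\Big|\le3\cdot8^{-m}.\tag{15}$$

For the same reason, all cumulants of order $2\le q<2^m$ already have the values implied by (14).

Nevertheless, the evolution never stops at a finite $m$. The $f_q$ span the polynomials vanishing at 0 and 1, so the cumulants determine the law of $\sin^2(\zeta/2)$ on $(0,1)$. By the last statement of Theorem 2, this law is not the arcsine law on any plateau. Thus on each plateau some cumulant differs from its final value, which it reaches on a later one. *Infinitely many consecutive plateaus have different counting statistics.*

### 4.2 The harmonic potential

For $V=y^2/2$ and $L>2$, the orbits crossing the wall are those of a pendulum below its separatrix. The frequency is analytic and vanishes as $1/|\ln(1-E)|$ at $E=1$. A polynomial $E(I)$ would make it vanish as a power, so (4) holds.

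The separatrix encloses an area 16, so $\mathcal N=8\xi/\pi$. Equations (11) and (14) become

$$\langle N_A^2\rangle_c\simeq\frac\xi{2\pi},\qquad S\simeq\frac4\pi(2\ln2-1)\,\xi\approx0.492\,\xi .$$

The Yang–Yang entropy of $n_\infty$ is instead $(4\ln2/\pi)\,\xi\approx0.883\,\xi$.

For $E>1$ there are two Stark-localized orbits, one on each side of the wall. Their levels are known to form tunnelling doublets [12]. Define the barrier action and the level count by

$$\mathcal A(E)=\int_{y^2<2(E-1)}dy\,\operatorname{arccosh}\!\Big(E-\frac{y^2}2\Big),\qquad\mathcal N(E)=\frac\xi\pi\int_{-\pi}^\pi dk\,\sqrt{2(E+\cos k)} .$$

**Theorem 3.** *Let $V=y^2/2$, $X=0$ and $T=e^{\kappa\xi}$ with $\kappa>0$. Define $E_\kappa>1$ by $\mathcal A(E_\kappa)=\kappa$, and take $L$ large enough that $\mathcal A(L^2/2-2)>2\kappa$. Then*

$$\frac1T\int_0^Tdt\,F_f(t)=\frac{\mathcal N(E_\kappa)}2\int_0^{2\pi}\frac{d\zeta}{2\pi}\,f\!\left(\sin^2\frac\zeta2\right)+o(\xi).\tag{16}$$

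*The time-averaged density converges weakly to $\int n_\kappa(y,k)\,dk/2\pi$. Here $n_\kappa=\frac12$ where $\mathcal H<E_\kappa$, and $n_\kappa$ is the initial occupation elsewhere.*

The proof is in Appendix C. Since $\mathcal N(E_\kappa)>\mathcal N$ for every $\kappa>0$, the condition $\ln T=o(\xi)$ in Theorem 1 is optimal.

The density has a plateau at $\frac12$, of half-width $\ell=\xi\sqrt{2(E_\kappa-1)}$. For small $\kappa$ one has $\mathcal A\simeq\pi(E-1)$, so

$$\ell\simeq\sqrt{\frac2\pi\,\xi\ln T}.\tag{17}$$

This suggests an explanation of the law $\ell\sim\xi^{1/2}$ fitted in Ref. [3]. A numerical diagonalization cannot resolve splittings below machine precision, which acts as a cutoff $T$ nearly independent of $\xi$. This interpretation extrapolates (17) and is not part of Theorem 3.

## 5 Conclusions and outlook

We have determined the extensive part of the entanglement spectrum of a domain wall in a generic potential, from hydrodynamic to sub-exponential times. The logarithmic entanglement of the linear potential is exceptional. Generically, a volume law appears at $t\sim\xi^2$, and its coefficient is fixed by the classical data $a$, $b$ and $\omega$ through Eq. (5). In the harmonic trap, Stark-localized orbits join the entangled region one after another on exponential time scales.

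Several questions remain. Our method does not give the sub-extensive terms, which dominate for $t\ll\xi^2$. For even potentials we have shown that infinitely many steps change the counting statistics, but not that every step does, nor that the von Neumann entropy itself changes infinitely often. A closed form of the final spectrum for general $a$ and $b$ is also missing. Finally, it would be interesting to know how many plateaus survive a weak interaction.

## Appendix A. Semiclassical modes

We first record an elementary bound. Let $v$ be a normalized eigenvector of energy $E$, and suppose that $|V-E|\ge1+\eta$ on all sites within distance $d$ of $x$. The eigenvalue equation gives $|v_x|\le(1+\eta)^{-1}\max|v_{x\pm1}|$. By iteration,

$$|v_x|\le(1+\eta)^{-d}.\tag{A1}$$

**Parts (a) and (b) of Lemma 1.** At a regular energy, $V'(y_\pm)\ne0$. We can therefore choose a neighbourhood $J$, and an interval $Y$ slightly larger than $[y_-,y_+]$, with the following property. For $E\in J$, the classically allowed points of $Y$ are exactly $[y_-(E),y_+(E)]$, and both ends of $Y$ are strictly forbidden.

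Extend $V|_Y$ to a smooth function $\tilde V$ on $\mathbb R$, constant near $\pm\infty$, with $|\tilde V-E|\ge1+\eta$ outside $Y$ for all $E\in J$. The corresponding operator $\tilde H$ on $\ell^2(\mathbb Z)\cong L^2(S^1)$ is a self-adjoint semiclassical pseudodifferential operator with $\hbar=1/\xi$. Its symbol $\tilde{\mathcal H}$ stays away from $J$ outside a compact set, and each level set with energy in $J$ is a single regular closed curve.

Under these hypotheses, the Bohr–Sommerfeld rule holds to all orders [13]. On compact subsets of $J$, the spectrum consists of simple eigenvalues $\mathcal E_\xi(n/\xi)+O(\xi^{-\infty})$, with $n$ an integer. The function $\mathcal E_\xi$ has an asymptotic expansion in powers of $1/\xi$ in the $C^\infty$ topology, with leading term $E(I)$. This is (b).

By (A1), the eigenvectors are exponentially small near the ends of $Y$ and outside it. Truncating them to $Y$ gives (a). The truncated vectors are orthonormal up to exponentially small errors. By (a), this remains true when vectors from separated energy intervals are combined. Gram–Schmidt orthonormalization removes these errors.

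**Part (c).** We use the standard symbol calculus [14]. Let $\phi$ be the angle variable, measured from the left turning point. Let $\chi\in C_c^\infty(J)$ equal 1 near the energies considered, and set

$$R=\operatorname{Op}\big(\chi(\tilde{\mathcal H})\,e^{i\phi}\big).$$

Since $\dot\phi=\omega$, we have $R^\dagger R=\chi^2(\tilde H)+O(\hbar)$ and

$$\tilde HRu_n=\big[E_n+\hbar\,\omega(E_n)\big]Ru_n+O(\hbar^2).$$

By (b), $E_{n+1}=E_n+\hbar\omega(E_n)+O(\hbar^2)$, and all other eigenvalues are at distance at least of order $\hbar$ from it. With a suitable choice of phases, therefore,

$$Ru_n=u_{n+1}+O(\hbar),\qquad R^\dagger u_{n+1}=u_n+O(\hbar).$$

For smooth $g$, write $g(y)=\sum_jg_j(E)e^{ij\phi}$ on the orbits. This series converges uniformly. Truncating it and quantizing each term gives

$$\Big\|g(x/\xi)\,u_n-\sum_{|j|\le\sqrt\xi}g_j(E_n)\,u_{n+j}\Big\|\to0 .\tag{A2}$$

To pass to the step function, choose smooth $g$ and $g_*$ with $|\mathbf 1_{y\le0}-g|\le g_*$, such that the orbit average of $g_*^2$ is uniformly small. By (A2), $\|(P-g)u_n\|\le\|g_*u_n\|$ is small. So (A2) extends to $P$.

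By time reversal, $y$ is even in $\phi$, and it increases on $(0,\pi)$. Thus $y\le0$ is the arc $|\phi|\le\pi a$, whose Fourier coefficients are $(K_a)_{j0}$. The same argument applies to $1-Q$ and $K_b$. ∎

## Appendix B. Orbits that avoid the wall

We prove Lemma 2. The density of states of $H$, divided by $\xi$, converges to the distribution of $\mathcal H$ under $dy\,dk/2\pi$ [15]. This distribution is absolutely continuous.

Call an energy *good* if $|E|>1+\eta$, or if it lies in some $J_i$ at distance at least $\eta$ from its ends. The non-regular energies form a null set. We can thus choose the $J_i$ and $\eta$ so that the covering condition holds and at most $\delta\xi$ eigenvalues are not good.

We evaluate $\|(P_t-P)(1-\Pi)\|_2^2$ in an eigenbasis of $H$. The eigenvalues that are not good contribute at most $\delta$, because $\|P_t-P\|\le1$.

If a vector $z$ is supported on one side of the wall, then $Pz$ is either $0$ or $z$. Hence, for any $E$,

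$$\|(P_t-P)z\|\le2t\,\|(H-E)z\|.\tag{B1}$$

Let $v$ be an eigenvector with good energy $E$. In what follows, all errors are $O(e^{-c\xi})$.

If $|E|>1+\eta$, then $v$ is negligible near the wall by (A1). So $v=Pv+(1-P)v$ is a sum of two one-sided approximate eigenvectors. Moreover $\Pi v$ is negligible, since the energies are separated.

If $E\in J_i$, cut $v$ at the ends of the corresponding interval $Y$, writing $v=v_{\rm l}+v_0+v_{\rm r}$. By (A1), each piece is an approximate eigenvector of $H$. The piece $v_0$ is also an approximate eigenvector of $\tilde H$, so it lies in the range of $\Pi$ up to a negligible error. The outer pieces are orthogonal to the $u_n$ of $J_i$ by their supports, and to the other $u_n$ by their energies. Thus $(1-\Pi)v$ equals $v_{\rm l}+v_{\rm r}$ up to a negligible error.

In both cases, (B1) gives $\|(P_t-P)(1-\Pi)v\|=O((1+t)e^{-c\xi})$. This vanishes for $t\le e^{o(\xi)}$. ∎

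## Appendix C. Tunnelling in the harmonic potential

We prove Theorem 3. The spectrum of $H$ is simple, so its eigenvectors are even or odd. As in Appendix B, we discard small neighbourhoods of $E=\pm1$ and $E=E_\kappa$, which contain an arbitrarily small fraction of the levels.

**Amplitudes at the wall.** Let $v$ be an eigenvector with $E>1$, and write $V_x=V(x/\xi)$. The ratios $r_x=-v_{x+1}/v_x$ obey

$$r_x=2(E-V_x)-1/r_{x-1}.$$

They start from $r_0=E$ if $v$ is even, and from $r_1=2(E-V_1)$ if $v$ is odd. As long as $E-V_x\ge1+\eta$, this recursion preserves $r\ge1+\eta$ and is a contraction there. Its fixed point is $\exp\operatorname{arccosh}(E-V_x)$, which varies slowly with $x$. Summing $\ln r_x$, using $|v_x|\le1$ and letting $\eta\to0$, we find

$$|v_0|+|v_1|\le e^{-\xi\mathcal A(E)/2+o(\xi)} .\tag{C1}$$

For $E<L^2/2-2$ the reverse bound also holds. The one-step transfer matrix has spectral radius $\varrho=\exp\operatorname{arccosh}|E-V|$ in forbidden regions, and $\varrho=1$ in allowed ones. Its $N$-th power has norm at most $CN\varrho^N$. Multiplying over blocks of large fixed length $N$ gives

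$$|v_x|\le(|v_0|+|v_1|)\,e^{\xi[\mathcal A(E)/2+\eta]}$$

up to slightly beyond the outer turning point, for any $\eta>0$ and large $\xi$. Further out, $v$ is exponentially small by (A1). Normalization then forces equality in (C1).

**Levels with $E<1$.** The allowed region is connected. By (A1), the eigenvectors of $H$ and $\tilde H$ are approximate eigenvectors of each other, and the level spacing is of order $1/\xi$. So they coincide up to exponentially small errors.

We may therefore take the $u_n$ to be exact eigenvectors of $H$. Steps 2 and 3 then need no upper bound on $T$, and these levels contribute the arcsine law. The time average of $P_t$ acts on them as $\frac12+o(1)$.

**Levels with $1<E<L^2/2-2$.** Apply the first part of Appendix A to the orbit on the right, obtaining vectors $u_n$ with mirror images $\check u_n$. The preceding argument, in each parity sector, shows that the eigenvectors form doublets $v^\pm$, exponentially close to $(u_n\pm\check u_n)/\sqrt2$.

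Summing the two eigenvalue equations against each other over $x\ge1$ gives

$$(E^+-E^-)\sum_{x\ge1}v^+_xv^-_x=-\tfrac12\,v_0^+v_1^- .$$

The sum tends to $\frac12$. Since $v_1^+=-E^+v_0^+$ and $v^-_0=0$, equality in (C1) gives the splitting

$$\Delta=|E^+-E^-|=e^{-\xi\mathcal A(E)+o(\xi)} .$$

Each doublet spans an exactly invariant subspace of $H$. On it, $P$ and $Q$ project on $\check u_n$ and $u_n$, up to exponentially small errors that do not depend on time. The doublet thus contributes $f(\sin^2(\Delta t/2))+o(1)$ to $F_f$.

If $E<E_\kappa$, then $\Delta T\to\infty$. The time average of this contribution is the arcsine average, and that of $P_t$ is $\frac12$. If $E>E_\kappa$, then $\Delta T\to0$ and the doublet is frozen.

**Higher levels.** The commutator $[H,P]$ involves only the sites 0 and 1. Hence $\|(P_t-P)v\|\le t(|v_0|+|v_1|)$, which vanishes for $t\le T$ by (C1) and the choice of $L$. By Step 1, these levels do not contribute.

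Altogether, the $\mathcal N(E_\kappa)+o(\xi)$ levels below $E_\kappa$ each contribute half of the arcsine average, which is (16). In the norm $\|\cdot\|_2$, the time average of $P_t$ tends to $\frac12$ below $E_\kappa$ and to $P$ above it. The density profile then follows from the Szegő limit [15]

$$\operatorname{tr}\big[g(x/\xi)\chi(H)\big]\to\int g(y)\,\chi(\mathcal H)\,\frac{dy\,dk}{2\pi}.\qquad∎$$

## References

[1] O. A. Castro-Alvaredo, B. Doyon, T. Yoshimura, Phys. Rev. X **6**, 041065 (2016); B. Bertini, M. Collura, J. De Nardis, M. Fagotti, Phys. Rev. Lett. **117**, 207201 (2016).

[2] P. Ruggiero, P. Calabrese, B. Doyon, J. Dubail, Phys. Rev. Lett. **124**, 140603 (2020).

[3] L. Capizzi, C. Vanoni, P. Calabrese, A. Gambassi, *A hydrodynamic approach to Stark localization*, arXiv:2303.14059.

[4] V. Eisler, R. Bonsignori, S. Scopa, arXiv:2510.03112.

[5] A. Deleporte, G. Lambert, arXiv:2405.07796; P. Ma, D. Zheng, arXiv:2610.29076.

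[6] V. Alba, F. Heidrich-Meisner, arXiv:1402.2299.

[7] X.-H. Yu, Z. Gong, J. I. Cirac, arXiv:2209.08871.

[8] C. Leichtle, I. Sh. Averbukh, W. P. Schleich, Phys. Rev. Lett. **77**, 3999 (1996); R. W. Robinett, Phys. Rep. **392**, 1 (2004).

[9] I. Peschel, J. Phys. A **36**, L205 (2003); I. Klich, L. Levitov, Phys. Rev. Lett. **102**, 100502 (2009).

[10] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed. (Oxford, 1986), Theorems 5.9, 5.11 and 5.13.

[11] C. Liu, X. Chen, L. Balents, Phys. Rev. B **97**, 245126 (2018); E. Bianchi, L. Hackl, M. Kieburg, Phys. Rev. B **103**, L241118 (2021).

[12] A. M. Rey, G. Pupillo, C. W. Clark, C. J. Williams, Phys. Rev. A **72**, 033616 (2005); A. V. Ponomarev, A. R. Kolovsky, Laser Phys. **16**, 367 (2006).

[13] Y. Colin de Verdière, Ann. Henri Poincaré **6**, 925 (2005); M. Dauge, M. Hall, S. Vũ Ngọc, arXiv:1904.10668, Sec. 3; S. Vũ Ngọc, arXiv:2603.25601, Theorem 6.1.

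[14] M. Zworski, *Semiclassical Analysis* (AMS, 2012), Chapters 4 and 14.

[15] M. Kac, W. L. Murdock, G. Szegő, J. Rational Mech. Anal. **2**, 767 (1953).
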